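# Sharp cutoff-independent bounds on the $DD^*$ molecular structure of the $T_{cc}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-boson-exchange model describes the $T_{cc}^+$ as a $DD^*$ molecule with $I(J^P)=0(1^+)$ once its cutoff is tuned. We show that this structure follows from the measured mass for a whole class of interactions. Consider any local potential with heavy quark spin symmetry, a tensor force of fixed sign and a nowhere repulsive diagonal $S$-wave $DD^*$ element. In its ground state, the ratio of the $S$-wave $D^*D^*$ and $DD^*$ probabilities is at most $\sqrt{B/(B+\Delta)}$, where $B$ is the binding energy and $\Delta=m_{D^*}-m_D$. This holds for every range and coupling strength, and it is optimal in the isospin limit. For the $T_{cc}^+$, the $S$-wave $D^*D^*$ probability is at most 8.0% and the radius of the isoscalar $S$ wave is at least 2.8 fm. Repulsion enters through an explicit correction. We also obtain a sharp sufficient condition for binding.

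---

Many hadrons close to two-particle thresholds have been found in the two decades following the $X(3872)$ [1]. Among them, the $T_{cc}^+$ observed by the LHCb Collaboration is manifestly exotic [2]. Its pole lies $360\pm40^{+4}_{-0}$ keV below the $D^{*+}D^0$ threshold. The line shape limits the weight of components other than $D^{*+}D^0$ to $Z<0.52$ at 90% confidence level [3].

Li, Sun, Liu and Zhu predicted this state in a coupled-channel one-boson-exchange (OBE) model [4,5]. With a cutoff of 0.95 GeV they found a binding energy of 0.47 MeV, a $D^*D^*({}^3S_1)$ probability of 1.41% and a radius of 4.46 fm. With 1.10 GeV these numbers become 42.82 MeV, 21.91% and 0.64 fm. The measured mass can fix one cutoff, but it cannot fix the shape of the short-range force. In this note we derive bounds on the composition and the size which do not depend on that shape, and a criterion for the existence of the state.

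As in Ref. [5], we denote the reduced radial wave functions of the isoscalar $DD^*({}^3S_1)$, $DD^*({}^3D_1)$, $D^*D^*({}^3S_1)$ and $D^*D^*({}^3D_1)$ channels by $\psi_1,\dots,\psi_4$. To account for isospin breaking, we add the isovector $DD^*$ $S$ and $D$ waves, $\psi_5$ and $\psi_6$. The probabilities are $P_i=\int_0^\infty\psi_i^2\,dr$. With energies measured from the bound state,

$$
H\psi=0,\qquad H=-\frac{1}{2\mu}\frac{d^2}{dr^2}+\frac{l(l+1)}{2\mu r^2}+M+V(r). \tag{1}
$$

The symmetric threshold matrix $M$ has the nonzero elements

$$
M_{11}=M_{22}=M_{55}=M_{66}=B,\quad M_{33}=M_{44}=B+\Delta,\quad M_{15}=M_{26}=-\epsilon . \tag{2}
$$

Here $B$ is counted from the mean of the two $DD^*$ thresholds, which are $2\epsilon$ apart. We use the central values $\epsilon=0.705$ MeV, $B=1.065$ MeV and $\Delta=141.3$ MeV, and a common reduced mass $\mu=967.5$ MeV. Then

$$
\kappa=\sqrt{2\mu B}=45.4\ \text{MeV},\qquad \kappa_*=\sqrt{2\mu(B+\Delta)}=524.9\ \text{MeV}.
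$$

The potential $V$ is a real symmetric matrix which conserves isospin. It is piecewise continuous, at most as singular as $1/r$ at the origin, and vanishes at infinity.

The combinations in which the light antiquarks have total spin 0 and 1 are [6,7]

$$
u_{0,1}=\frac{\psi_1\pm\psi_3}{\sqrt2},\qquad w_{0,1}=\frac{\psi_2\pm\psi_4}{\sqrt2}. \tag{3}
$$

We make two assumptions.

(i) The state $\psi$ is the lowest level of $H$, it is nondegenerate, and $P_1\neq0$.

(ii) In the basis $(u_0,u_1,w_1,w_0,\psi_5,\psi_6)$, no off-diagonal element of $M+V(r)$ is positive.

The second assumption is natural because of heavy quark spin symmetry. Central and tensor forces which respect this symmetry act on $(u_0,u_1,w_1,w_0)$ as

$$
V=\begin{pmatrix}W_0&0&0&0\\0&W_1&\sqrt8\,W_T&0\\0&\sqrt8\,W_T&W_1-2W_T&0\\0&0&0&W_0\end{pmatrix}, \tag{4}
$$

so that $V_{11}=V_{33}=(W_0+W_1)/2$. Static $\pi$, $\sigma$, $\rho$ and $\omega$ exchanges have this form for any form factor [7]. If the isovector force is central, the only off-diagonal elements of $M+V$ are $-\Delta/2$, $-\epsilon/\sqrt2$ and $\sqrt8\,W_T$. Thus (ii) holds for arbitrary $W_0$ and $W_1$ when $W_T\le0$. It also holds when $W_T\ge0$, after reversing the sign of all $D$ waves. Exact symmetry is not required. For the two isoscalar $S$ waves alone, (ii) only says that $V_{11}\le V_{33}+\Delta$.

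We measure repulsion and symmetry breaking by

$$
v(r)=2\mu\max\{0,\;V_{11},\;V_{11}-V_{33}\},\qquad \nu(r)=\int_r^\infty v(s)\,ds, \tag{5}
$$

and take $\nu_0=\nu(0)$ to be finite. Our main result is that (i) and (ii) imply

$$
\boxed{\;P_3\le x\,P_1,\qquad x=\frac{\kappa+\nu_0}{\kappa_*}\;} \tag{6}
$$

together with $P_4\le P_2$. Since the probabilities add up to one, the total $DD^*$ probability obeys

$$
P_{DD^*}=1-P_3-P_4\ \ge\ \frac{1-(1-x)P_2}{1+x}. \tag{7}
$$

For the potential (4) with $V_{11}\le0$ we have $v=0$ and $x=\sqrt{B/(B+\Delta)}=0.0865$. Hence $P_3\le x/(1+x)<8.0\%$. Without a tensor force $P_{DD^*}>92\%$, and each per cent of $D$-wave $DD^*$ lowers this bound by less than one point. Neither the range of the force nor the strength of the $DD^*$–$D^*D^*$ transition enters.

The proof has three steps. The first is the standard positivity argument for ground states [8]. In the basis of (ii), replacing each component of $\psi$ by its modulus leaves the diagonal terms of $\langle H\rangle$ unchanged and cannot raise the others. By (i), we may therefore take all these components to be nonnegative. Each of $y=u_0,u_1$ then satisfies $y''\le Uy$ with a function $U$ that is locally bounded for $r>0$. If $y$ vanishes at some $r>0$, so does $y'$, and Gronwall's inequality gives $y\equiv0$. Since $P_1\ne0$, at least one of $u_0,u_1$ is positive everywhere. Equation (3) now gives

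$$
\psi_1>0,\qquad |\psi_3|\le\psi_1,\qquad |\psi_4|\le\psi_2,\qquad \psi_5\ge0 \qquad (r>0). \tag{8}
$$

This proves $P_4\le P_2$.

In the second step we eliminate the transition potential. We start from

$$
\psi_1\psi_1''-\psi_3\psi_3''=u_0u_1''+u_1u_0''
$$

and insert Eq. (1) on the right. The couplings to the $D$ waves and to the isovector channels give nonpositive terms, by (ii) and the first step. We drop them and write the rest in the meson basis, where $V_{13}$ cancels:

$$
\psi_1(\psi_1''-\kappa^2\psi_1)-\psi_3(\psi_3''-\kappa_*^2\psi_3)\le2\mu\,(V_{11}\psi_1^2-V_{33}\psi_3^2)\le v\,\psi_1^2 . \tag{9}
$$

The last inequality holds because $V_{11}-tV_{33}$ is linear in $t=\psi_3^2/\psi_1^2\in[0,1]$.

The third step is a comparison lemma, which we shall use twice. *Let $a,b>0$. Let $p$ and $c$ be real functions which vanish at the origin and are square integrable together with their first two derivatives. Suppose that for $r>0$*

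$$
p>0,\qquad |c|\le p,\qquad S\equiv p(p''-a^2p)-c(c''-b^2c)\le v\,p^2 ,
$$

*with $v\ge0$ integrable and $\nu(r)=\int_r^\infty v$. Then*

$$
Q\equiv p(p'+ap)-c(c'+bc)\ge-\nu(r)\,p^2 , \tag{10}
$$

*and consequently*

$$
b\int_0^\infty c^2\,dr\le(a+\nu_0)\int_0^\infty p^2\,dr . \tag{11}
$$

To prove it, put $\phi=p'+ap$ and $\chi=c'+bc$. Differentiation gives $Q'=\phi^2-\chi^2+S$. From $Q/p=\phi-c\chi/p$ we have

$$
\phi^2-\chi^2=\frac{2Q\phi}{p}-\frac{Q^2}{p^2}-\Big(1-\frac{c^2}{p^2}\Big)\chi^2 .
$$

Hence $q=Q/p^2$ obeys the Riccati inequality

$$
q'=2aq-q^2-\Big(1-\frac{c^2}{p^2}\Big)\frac{\chi^2}{p^2}+\frac{S}{p^2}\ \le\ 2aq-q^2+v . \tag{12}
$$

Let $y=q+\nu(r)$, and suppose that $y(r_1)<0$ for some $r_1>0$. Wherever $y<0$ we have $q\le y<0$, so Eq. (12) gives $y'\le-y^2$. Thus $y$ stays negative beyond $r_1$, with $(1/y)'\ge1$. It must then diverge no later than $r_1+1/|y(r_1)|$. This is impossible because $p>0$, and Eq. (10) follows. Integrating it gives Eq. (11), since $pp'$ and $cc'$ integrate to zero.

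Hardy's inequality shows that $V\psi$ is square integrable, so the $S$ waves have the regularity required by the lemma. Choosing $(p,c,a,b)=(\psi_1,\psi_3,\kappa,\kappa_*)$ completes the proof of Eq. (6).

The coefficient $\kappa/\kappa_*$ cannot be lowered in the isospin limit. Take $W_0=-\lambda\delta(r-R)$ and no other interaction. This is a limit of admissible narrow wells with $v=0$. In the $S$-wave basis $(D^{*+}D^0,D^{*0}D^+,D^*D^*)$ it acts only along the vector $\xi=(1/2,1/2,1/\sqrt2)$. The ground state has components proportional to $\xi_\alpha G_{k_\alpha}(r,R)$, where

$$
G_k(r,r')=\frac{\sinh(kr_<)\,e^{-kr_>}}{k},\qquad 2\mu\lambda\sum_\alpha\xi_\alpha^2\,G_{k_\alpha}(R,R)=1, \tag{13}
$$

and $k_\alpha^2/2\mu=B-\epsilon,\ B+\epsilon,\ B+\Delta$. As $R\to0$ at fixed $B$, the probabilities become proportional to $\xi_\alpha^2/k_\alpha$, as is familiar for contact interactions [9]. For $\epsilon=0$ this gives $P_3/P_1\to\kappa/\kappa_*$. For the physical $\epsilon$ the three probabilities tend to 64.5%, 29.1% and 6.5%. The bound of 8.0% is therefore within 1.5 points of the best possible one.

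Static pion exchange has a weak repulsive tail in $V_{11}$,

$$
V_\pi(r)=\frac{Cm_\pi^2e^{-m_\pi r}}{4\pi r},\qquad C=\frac{g^2}{2f_\pi^2}=9.99\ \text{GeV}^{-2},
$$

where $g=0.59$ and $f_\pi=132$ MeV [4], and $m_\pi=138$ MeV. Suppose that the potential (4) has $V_{11}\le0$ inside $r_c=0.5$ fm and $V_{11}\le V_\pi$ outside. With $E_1$ the exponential integral,

$$
\nu_0\le\frac{\mu Cm_\pi^2}{2\pi}E_1(m_\pi r_c)\simeq23.3\ \text{MeV},
$$

which gives $P_3\le11.6\%$. In contrast, a compact state with a spin-0 light antidiquark would have $P_3=P_1$. By Eq. (6), this requires $\int\max(V_{11},0)\,dr\ge(\kappa_*-\kappa)/2\mu>48$ MeV fm, twenty times the area of the pion tail.

The size of the state follows from the pointwise inequality (10). Let $x<1$, let $J=\int_0^\infty\nu\,dr=\int_0^\infty rv\,dr$ be finite, and put $f=\psi_1^2-\psi_3^2\ge0$. Equation (10) reads

$$
f'+2[\kappa+\nu(r)]f\ \ge\ 2[\kappa_*-\kappa-\nu(r)]\,\psi_3^2\ \ge\ 0 . \tag{14}
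$$

Thus $h=f\exp(2\kappa r+2\int_0^r\nu)$ is nondecreasing. For any nondecreasing $F\ge0$, let $\bar F=2\kappa\int Fe^{-2\kappa r}dr$. Chebyshev's integral inequality for the weight $e^{-2\kappa r}$ gives

$$
\int Ff\,dr\ \ge\ e^{-2J}\!\int Fh\,e^{-2\kappa r}dr\ \ge\ e^{-2J}\bar F\!\int h\,e^{-2\kappa r}dr\ \ge\ e^{-2J}\bar F\,(P_1-P_3).
$$

We take $F=r^2$ and $F=\theta(r-R)$ and use Eq. (6). The normalized isoscalar $S$-wave density $(\psi_1^2+\psi_3^2)/(P_1+P_3)$ then satisfies

$$
\langle r^2\rangle\ge\frac{\eta}{2\kappa^2},\qquad \text{Prob}(r>R)\ge\eta\,e^{-2\kappa R},\qquad \eta=e^{-2J}\,\frac{1-x}{1+x}. \tag{15}
$$

For $v=0$ the root-mean-square radius exceeds 2.8 fm, and more than half of this density lies beyond 1 fm. With the pion tail above, $J\le0.15$ and the radius exceeds 2.3 fm.

The lemma also separates the two charge channels. Assume in addition that the forces are central, that $V_{13}$ has one sign, and that $V_{11}+V_{55}\le0$. The last condition says that the elastic $D^{*+}D^0$ potential is nowhere repulsive. The $D$ waves now vanish. Repeating the positivity argument in the basis $(\psi_1,\pm\psi_3,\psi_5)$ gives $V_{13}\psi_3\le0$. The $D^{*+}D^0$ and $D^{*0}D^+$ waves are $p=(\psi_1+\psi_5)/\sqrt2$ and $c=(\psi_1-\psi_5)/\sqrt2$, so $|c|\le p$. With $a^2=2\mu(B-\epsilon)$ and $b^2=2\mu(B+\epsilon)$, Eq. (1) gives

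$$
S=2\mu\,\psi_5\big[(V_{11}+V_{55})\psi_1+V_{13}\psi_3\big]\le0 .
$$

The lemma applies with no correction term. Together with Eq. (7) it yields

$$
P_{D^{*+}D^0}\ \ge\ \frac{1}{1+x}\left(1+\sqrt{\frac{B-\epsilon}{B+\epsilon}}\right)^{-1}. \tag{16}
$$

For $v=0$ this is 63.4%, about one point below the value reached by the example (13). All other components together weigh less than 0.37.

The effective range is constrained as well. Take $\epsilon=0$, $v=0$ and short-range central forces, so that $\psi_1\to Ae^{-\kappa r}$. Then $h\le A^2$, which gives $P_1-P_3\le A^2/2\kappa$. Equation (14) gives $h'\ge2(\kappa_*-\kappa)\psi_3^2$, and so $2P_3\le A^2/(\kappa_*-\kappa)$. We add the two inequalities and use $P_1+P_3=1$. The effective range at the pole, defined by $2\kappa/A^2=1-\kappa r_e$ [10,11], then obeys

$$
r_e\ge-\frac{2}{\kappa_*-\kappa}>-0.83\ \text{fm}. \tag{17}
$$

The example (13) gives $r_e\to-1/\kappa_*$, so negative values do occur. We do not claim that Eq. (17) is optimal.

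So far the mass has been an input. Equation (6) also tells us when a bound state must exist. Take $\epsilon=0$ and the potential (4), with $W_0+W_1\le0$ and any $W_T$. Let $B_0$ be the larger of the $S$-wave binding energies in the single-channel potentials $W_0$ and $W_1$. *If $B_0>\Delta/4$, the coupled system has a state below the $DD^*$ threshold, and*

$$
B\ \ge\ \frac{(B_0-\Delta/4)^2}{B_0}. \tag{18}
$$

For comparison, treating the splitting to first order gives only $B\ge B_0-\Delta/2$, which needs twice as large a $B_0$ to establish binding.

To prove Eq. (18), we keep only the two isoscalar $S$ waves. By the variational principle this cannot increase the binding. Let $\beta(\delta)$ be the binding energy of this two-channel problem at splitting $\delta$, with $\beta=0$ if there is no bound state. The function $\beta$ is continuous and $\beta(0)=B_0$. For $\delta>0$ and $\beta>0$, the coupling $-\delta/2$ forces $u_0$ and $u_1$ to be nodeless and of equal sign in any real ground state. Two such states cannot be orthogonal, so the level is nondegenerate. The Hellmann–Feynman theorem gives $\beta'=-P_3$, and Eq. (6) gives

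$$
\frac{d}{d\delta}\Big(\sqrt\beta+\sqrt{\beta+\delta}\Big)=\frac12\left(\frac{P_1}{\sqrt{\beta+\delta}}-\frac{P_3}{\sqrt\beta}\right)\ge0 . \tag{19}
$$

Hence $\sqrt\beta+\sqrt{\beta+\delta}\ge2\sqrt{B_0}$ as long as $\beta>0$, and $\beta$ cannot reach zero before $\delta=4B_0$. Solving this inequality at $\delta=\Delta$ gives Eq. (18).

This criterion is also sharp. In the example (13), $G_k(R,R)=R-kR^2+O(R^3)$. As $R\to0$ at fixed $B_0$, the bound-state condition becomes $\kappa+\kappa_*=2\sqrt{2\mu B_0}$. This is equality in Eq. (18), and there is no bound state for $B_0<\Delta/4$.

As an application, consider pion exchange with the monopole form factor of Ref. [4], with the pion mass and the energy transfer set to zero. Then

$$
W_0=-3W_1=-\frac{3C\Lambda^3}{8\pi}e^{-\Lambda r}.
$$

The decaying solution in $W_0$ at energy $-k^2/2\mu$ is the Bessel function $J_{2k/\Lambda}(ze^{-\Lambda r/2})$, with $z^2=3\mu C\Lambda/\pi$. For the ground state, $z$ is the first zero of $J_{2k/\Lambda}$. This zero increases with the order and equals $\pi$ at order $1/2$. For $\Lambda\ge1.07$ GeV we have $z>\pi$, so that $k>\Lambda/4$ and

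$$
B_0>\frac{\Lambda^2}{32\mu}>36.9\ \text{MeV}>\frac{\Delta}{4}.
$$

Binding is thus proved for every $\Lambda\ge1.07$ GeV. This is close to the numerical result of Ref. [4], where pion exchange with physical masses binds by 1.24 MeV at $\Lambda=1.05$ GeV.

Table I compares Eqs. (6) and (15) with published numerical solutions. These models have $v\neq0$, channel-dependent reduced masses and, in Ref. [4], an energy transfer. Their radii also include the $D$ waves. The table is therefore only a consistency check.

**Table I.** Published results, and the bounds for $v=0$ at the same binding energy.

| Model | $B$ (MeV) | $P_3/P_1$ | Upper bound | $r_{\rm rms}$ (fm) | Lower bound (fm) |
|---|---|---|---|---|---|
| OBE, $\Lambda=0.95$ GeV [4] | 0.47 | 0.014 | 0.058 | 4.46 | 4.37 |
| OBE, $\Lambda=1.10$ GeV [4] | 42.82 | 0.281 | 0.482 | 0.64 | 0.29 |
| Pion only, $\Lambda=1.05$ GeV [4] | 1.24 | 0.029 | 0.093 | 3.11 | 2.59 |
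| OBE [7] | 0.273 | 0.002 | 0.044 | 6.43 | 5.81 |

In summary, the small $S$-wave $D^*D^*$ admixture and the large radius found in Refs. [4,5] do not rely on the chosen cutoff, form factor or couplings. Every potential which satisfies (i) and (ii) with $v=0$ and reproduces the $T_{cc}^+$ mass has $P_3\le8.0\%$ and an isoscalar $S$-wave radius above 2.8 fm. Allowing for the static pion tail changes these numbers to 11.6% and 2.3 fm. In the isospin limit, a spin-symmetric potential with $V_{11}\le0$ binds whenever $B_0>\Delta/4$.

The closest earlier result is Smorodinsky's theorem that a shallow ground state in a single attractive channel has a positive effective range [12]. In Ref. [11], the authors used it to test the molecular picture, and Ref. [13] recently extended it to a single channel with a repulsive core. Coupled channels, however, contribute negatively to the effective range [14], and the single-channel theorem says nothing about their weight. To our knowledge, the bounds (6) and (15)–(18) are new.

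In Ref. [15], the authors fitted the LHCb line shape with three-body effects and found a compositeness close to one, neglecting the coupling to $D^*D^*$. That coupling was studied for specific potentials in Refs. [7,16]. The Born–Oppenheimer studies [17,18] used a single channel for the $T_{cc}$, and Ref. [18] found a short-distance weight of 1.3–14.4%. These works give values within a chosen parametrization, whereas our inequalities hold for all potentials in the stated class. Within its class, Eq. (16) lowers the limit 0.52 of Ref. [3] to 0.37 using only masses. The two limits rest on different assumptions, since Ref. [3] infers the weight from the effective range expansion.

We should also state what has not been shown. We have not derived (i), (ii) or the sign of $V_{11}$ from QCD. The lattice potential of Ref. [19] is attractive at all distances, but it is an effective single-channel potential and need not equal $V_{11}$. We have not bounded the $D$-wave probability $P_2$, which is below 1% in Refs. [4,7]. Equation (1) omits the $D^*$ width, the 4% difference between the reduced masses, the isovector $D^*D^*({}^5D_1)$ channel, nonlocal forces, and an independent compact state such as the one proposed in Ref. [18].

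A lattice calculation of the coupled $DD^*$–$D^*D^*$ potential would test (ii) and determine $\nu_0$. If future data violate the bounds above, no choice of cutoff or couplings within this class can account for them.
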